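\documentclass[10pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumitem}
\usepackage[margin=3cm]{geometry}

\swapnumbers
\newtheoremstyle{it}{\topsep}{\topsep}{\itshape}{}{\scshape}{.~---}{.5em}{}
\newtheoremstyle{rm}{\topsep}{\topsep}{\normalfont}{}{\scshape}{.~---}{.5em}{}
\theoremstyle{it}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{rm}
\newtheorem{defin}[thm]{Definition}
\newtheorem{rk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\G}{\mathcal{G}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\Lin}{\mathcal{L}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\Hs}{\mathscr{H}}
\newcommand{\E}{\mathscr{E}}
\newcommand{\er}{\mathcal{E}_{A,R}}
\newcommand{\GC}{\mathbb{C}}
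\newcommand{\ot}{\otimes}
\newcommand{\id}{\mathrm{id}}
\newcommand{\op}{\mathrm{o}}
\newcommand{\wh}{\widehat}
\DeclareMathOperator{\Sl}{Sl}

\title{Continuity and duality for actions of\\ non-regular measured quantum groupoids on a finite basis}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent Let $\G$ be an arbitrary measured quantum groupoid on a finite basis, for instance a locally compact quantum group. We show that every weakly continuous action of $\G$ on a C*-algebra is strongly continuous, and that every action of $\G$ on a Hilbert C*-module is continuous. Both statements were known for regular $\G$. We also find the exact range of the Takesaki-Takai duality. A $\G$-C*-algebra $A$ is equivariantly Morita equivalent to $(A\rtimes\G)\rtimes\wh\G$ if, and only if, it is equivariantly Morita equivalent to a dual action, and the canonical bimodule then implements the equivalence.
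\end{abstract}

\tableofcontents

\section*{Introduction}\addcontentsline{toc}{section}{Introduction}

Regularity was introduced by Baaj and Skandalis \cite{BS2}, who used it to prove the Takesaki-Takai duality for crossed products of C*-algebras. It does not follow from the axioms of locally compact quantum groups \cite{KV}. The quantum $E(2)$ group is only semi-regular \cite{Ba}, and some adelic bicrossed products are not even semi-regular \cite{BSV}.

\medskip

Let $\delta_A:A\to\M(A\ot S)$ be an action of a quantum group on a C*-algebra. It is called weakly continuous if the slices $(\id\ot\omega)\delta_A(a)$ span a dense subspace of $A$, and strongly continuous if $\delta_A(A)(1\ot S)$ spans a dense subspace of $A\ot S$. Baaj, Skandalis and Vaes proved that the two notions agree for regular quantum groups (5.8 \cite{BSV}). Roy and Woronowicz \cite{RW} extended this to their weak actions, again in the regular case. The equivalence is still used under this hypothesis, see for example \cite{Ki}.

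\medskip

The measured quantum groupoids of Lesieur and Enock \cite{Le,E} have a simple description, due to De Commer \cite{DC}, when the basis is finite-dimensional. Baaj and Crespo \cite{BC} defined their actions on C*-algebras and computed the double crossed product. For such a groupoid $\G$, \emph{assumed regular}, Crespo \cite{Cr} then proved three results: weak continuity implies strong continuity; actions on Hilbert C*-modules are continuous; every $\G$-C*-algebra $A$ is equivariantly Morita equivalent to $(A\rtimes\G)\rtimes\wh\G$.

\medskip

We remove the regularity hypothesis from the first two results and determine exactly when the third one holds. For an arbitrary measured quantum groupoid $\G$ on a finite basis, we prove the following.
\begin{itemize}
\item Every weakly continuous action of $\G$ is strongly continuous. More generally, if the slices of an action on $A$ belong to $A$, then their closed span is a C*-algebra on which $\G$ acts strongly continuously (Theorem \ref{main} and Corollary \ref{weakstrong}).
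\item Every action of $\G$ on a Hilbert C*-module is continuous (Theorem \ref{module}).
\item A $\G$-C*-algebra is equivariantly Morita equivalent to its double crossed product if, and only if, it is equivariantly Morita equivalent to a dual action. In that case the canonical bimodule is an equivalence (Theorem \ref{duality}).
\end{itemize}
Thus the duality holds for all crossed products, whereas it holds for all $\G$-C*-algebras only if $\G$ is regular (Corollaries \ref{triple} and \ref{regular}). To our knowledge, the three statements above are new already for locally compact quantum groups. We do not consider infinite-dimensional bases.

\medskip

The proofs in \cite{BSV,Cr} use the fact that a certain C*-algebra of operators on ${\rm L}^2(\G)$ consists of compact operators. We only use its weak closure, which is the same whether or not $\G$ is regular. This suffices because weak continuity by itself forces $\delta_A(A)(1\ot\K)\subset A\ot\K$, and on $A\ot\K$ bounded strong convergence in the second leg gives norm convergence.

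\medskip

Our first result conflicts with a statement in the literature. Proposition 5.8 of \cite{BSV} also asserts that weak continuity is strictly weaker than strong continuity for semi-regular non-regular quantum groups; it is quoted in this form in \cite{So}. This is true for restrictions of actions to subalgebras which are merely stable under slicing. It cannot hold for actions with values in $\M(A\ot S)$. In the appendix we check, independently of our theorem, that the natural counterexample does not take its values there.

\medskip

\noindent The plan is the following.\\
$\bullet$ {\it Chapters 1 and 2.} We fix notations and state the known results that we use.\\
$\bullet$ {\it Chapter 3.} We prove that weak and strong continuity coincide.\\
$\bullet$ {\it Chapter 4.} We apply this to Hilbert C*-modules.\\
$\bullet$ {\it Chapter 5.} We identify the double crossed product with the space of continuous elements of an algebra of compact operators, and we characterize the $\G$-C*-algebras for which the duality holds.\\
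$\bullet$ {\it Chapter 6.} This appendix discusses the semi-regular example.

\section{Preliminary notations}

The closed linear span of a set $X$ is written $[X]$. Tensor products of C*-algebras are minimal, and $F\ot F'$ is the closed span of elementary tensors when $F$ and $F'$ are subspaces. Let $\Hs$ be a Hilbert space and $\K:=\K(\Hs)$. Inner products are linear in the second variable. We put $\theta_{\xi,\eta}:=\langle\eta,\cdot\,\rangle\xi$ and $\omega_{\xi,\eta}(x):=\langle\xi,x\eta\rangle$. We use leg numbering, and $\Sigma$ is the flip. The operator which inserts $\xi$ as the $i$-th leg is $|\xi\rangle_i$, and its adjoint is $\langle\xi|_i$.

\medskip

$\bullet$ For a C*-algebra $A$ and $X\subset\M(A\ot\K)$, let
\[
\Sl(X):=[(\id\ot\omega)(x)\,;\,x\in X,\ \omega\in\B(\Hs)_*]\subset\M(A).
\]
When there are three legs, $\Sl$ refers to the last one. Let $B\subset\B(\Hs)$ be a non-degenerate C*-algebra. By Cohen's factorization theorem, every normal form can be written $\omega(b\,\cdot\,)$, and also $\omega(\,\cdot\,b)$, with $b\in B$ and $\omega$ normal. Moreover, $(1\ot\theta_{\xi',\xi})x(1\ot\theta_{\eta,\eta'})=(\id\ot\omega_{\xi,\eta})(x)\ot\theta_{\xi',\eta'}$. Therefore
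\begin{equation}\label{slices}
\Sl(X)=\Sl(X(1\ot B))=\Sl((1\ot B)X),\qquad [(1\ot\K)X(1\ot\K)]=\Sl(X)\ot\K.
\end{equation}

$\bullet$ Let $N=\bigoplus_l{\rm M}_{n_l}(\GC)$ be finite-dimensional, with matrix units $e^l_{ij}$ and trace $\epsilon=\bigoplus_l n_l{\rm Tr}_l$. To unital *-homomorphisms $\gamma:N^\op\to\M(A)$ and $\sigma:N\to\B(\Hs)$ we attach
\[
q_{\gamma\sigma}:=\sum_{l,i,j}n_l^{-1}\gamma((e^l_{ij})^\op)\ot\sigma(e^l_{ji}),\qquad
E_\sigma(x):=\sum_{l,i,j}n_l^{-1}\sigma(e^l_{ji})\,x\,\sigma(e^l_{ij}).
\]
Then $q_{\gamma\sigma}$ is a projection, whose flip is denoted by $q_{\sigma\gamma}$, and $E_\sigma$ is a conditional expectation from $\B(\Hs)$ onto $\sigma(N)'$. A computation with matrix units gives the first of the following formulas, and the second follows from the first:
\begin{equation}\label{qrel}
(\gamma(n^\op)\ot1)q_{\gamma\sigma}=(1\ot\sigma(n))q_{\gamma\sigma},\qquad
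q_{\gamma\sigma}(1\ot x)q_{\gamma\sigma}=(1\ot E_\sigma(x))q_{\gamma\sigma}.
\end{equation}
If $\sigma$ is faithful, the slices of $q_{\gamma\sigma}$ span $\gamma(N^\op)$. In that case, for $B$ as above and any closed subspace $F\subset A$ with $\gamma(N^\op)F\subset F$, we have
\begin{equation}\label{qslice}
\Sl(q_{\gamma\sigma}(F\ot B))=F.
\end{equation}

\section{Measured quantum groupoids and their actions}

\subsection{The regular representations}

Throughout, $\G=(N,M,\alpha,\beta,\Delta,T,T',\epsilon)$ is a measured quantum groupoid on the finite-dimensional basis $N$, with the conventions of \cite{Cr}. Locally compact quantum groups are the case $N=\GC$, where all the projections $q_{\gamma\sigma}$ equal $1$.

The algebra $M$ and the dual algebra $\wh M$ act on $\Hs={\rm L}^2(\G)$, with modular conjugations $J$ and $\wh J$. Let $U:=\wh JJ$. The maps $\alpha:N\to M$ and $\beta:N^\op\to M$ are faithful and have commuting ranges. Let $\wh\alpha:={\rm Ad}_U\circ\alpha$ and $\wh\beta:={\rm Ad}_U\circ\beta$. We need the following facts from \cite{E,DC,BC}. They hold for every $\G$ and are collected in \S\S 3, 4 of \cite{Cr}.

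\begin{enumerate}[label=(G\arabic*)]
\item We have $UMU^*=M'$, $U\wh M'U^*=\wh M$, $M\cap\wh M=\alpha(N)$ and $M'\cap\wh M'=\wh\alpha(N)$. The unitary $U^2$ is central in both $M$ and $\wh M$.
\item The regular representations $V\in\wh M'\ot M$ and $W=\Sigma(U\ot1)V(U^*\ot1)\Sigma$ are partial isometries, with
\[
V^*V=q_{\wh\alpha\beta},\quad VV^*=W^*W=q_{\beta\alpha},\quad WW^*=q_{\alpha\wh\beta},\quad V^*=(J\ot\wh J)V(J\ot\wh J).
\]
\item We have $\Delta(x)=V(x\ot1)V^*=W^*(1\ot x)W$ for $x\in M$, and $(\id\ot\Delta)(V)=V_{12}V_{13}$.
\item We have $V(\beta(n^\op)\ot1)=(1\ot\beta(n^\op))V$ and $W(\alpha(n)\ot1)=(1\ot\alpha(n))W$ for $n\in N$.
\item The spaces $S:=[(\omega\ot\id)(V)\,;\,\omega\in\B(\Hs)_*]$ and $\wh S:=\Sl(V)$ are non-degenerate C*-algebras, weakly dense in $M$ and $\wh M'$ respectively. The maps $\alpha$ and $\beta$ take their values in $\M(S)$. We have $V\in\M(\K\ot S)$ and $W\in\M(S\ot\K)$. The restriction $\delta$ of $\Delta$ to $S$ satisfies
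\[
[\delta(S)(1\ot S)]=[\delta(S)(S\ot1)]=q_{\beta\alpha}(S\ot S).
\]
\item The space $\CC(V):=[\langle\xi|_1V|\zeta\rangle_2\,;\,\xi,\zeta\in\Hs]$ is a C*-algebra, and $[S\wh S]=U\CC(V)U^*$.
\end{enumerate}
For $s\in S$ and $x\in\wh S$, let $R(s):=UsU^*=U^*sU$ and $\lambda(x):=UxU^*=U^*xU$. We put
\[
C:=[S\lambda(\wh S)]\subset\wh\alpha(N)'.
\]
The groupoid $\G$ is regular (resp.\ semi-regular) if, and only if, $C$ equals (resp.\ contains) $E_{\wh\alpha}(\K)=\K\cap\wh\alpha(N)'$, cf.\ \S 4 \cite{Cr}.

\subsection{Actions, Morita equivalence and the double crossed product}

\begin{defin}[\cite{BC,Cr}]\label{action}
An action of $\G$ on a C*-algebra $A$ is given by a unital *-homomorphism $\beta_A:N^\op\to\M(A)$ and a faithful *-homomorphism $\delta_A:A\to\M(A\ot S)$ subject to the following axioms:
\begin{enumerate}
\item $\delta_A$ has a strictly continuous extension to $\M(A)$ with $\delta_A(1)=q_{\beta_A\alpha}$; equivalently, $[\delta_A(A)(A\ot S)]=q_{\beta_A\alpha}(A\ot S)$;
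\item $(\delta_A\ot\id)\delta_A=(\id\ot\delta)\delta_A$; this map is denoted by $\delta_A^2$;
\item $\delta_A(\beta_A(n^\op))=q_{\beta_A\alpha}(1\ot\beta(n^\op))$ for $n\in N$.
\end{enumerate}
Let $\pi_L:A\to\M(A\ot\K)$ be $\delta_A$ followed by the inclusion $\M(A\ot S)\subset\M(A\ot\K)$, and let $\pi_R:={\rm Ad}_{1\ot U}\circ\pi_L$. The space of continuous elements is
\[
A_c:=\Sl(\pi_L(A))\subset\M(A).
\]
The action is weakly continuous if $A_c=A$. It is strongly continuous if $[\delta_A(A)(1\ot S)]=q_{\beta_A\alpha}(A\ot S)$, and $A$ is then called a $\G$-C*-algebra.
\end{defin}

By (\ref{slices}) and (\ref{qslice}), strong continuity implies weak continuity.

\medskip

Let $\G$ act on a C*-algebra $Z$. A projection $e\in\M(Z)$ is \emph{invariant} if $\delta_Z(e)=q_{\beta_Z\alpha}(e\ot1)$. Then $e\ot1$ commutes with $q_{\beta_Z\alpha}$, so $e$ commutes with $\beta_Z(N^\op)$ and the action restricts to the corner $eZe$. The projection and the corner are \emph{full} if $[ZeZ]=Z$.

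Two nonzero $\G$-C*-algebras are \emph{equivariantly Morita equivalent} if they are equivariantly isomorphic to the corners $e_1Ze_1$ and $e_2Ze_2$ of a $\G$-C*-algebra $Z$, where $e_1$ and $e_2=1-e_1$ are invariant full projections. The spaces $e_1Ze_2$ obtained in this way are the equivariant imprimitivity bimodules, cf.\ \S 7 \cite{Cr}.

\medskip

We need two facts about crossed products. Both are proved in \cite{BC} without regularity, see also \S 5.1 \cite{Cr}.
\begin{enumerate}[label=(P\arabic*)]
\item If $A$ is a $\G$-C*-algebra, then $A\rtimes\G$ is a $\wh\G$-C*-algebra. If $B$ is a $\wh\G$-C*-algebra, then $B\rtimes\wh\G=[\wh\pi(B)\theta(S)]$, where $\wh\pi$ and $\theta$ are non-degenerate *-homomorphisms into $\M(B\rtimes\wh\G)$. This is a $\G$-C*-algebra for the dual action
\[
\wh\pi(b)\theta(s)\mapsto(\wh\pi(b)\ot1)(\theta\ot\id)\delta(s).
\]
\item If $A$ is a $\G$-C*-algebra, then $(A\rtimes\G)\rtimes\wh\G$ is equivariantly isomorphic to
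\[
D(A):=[\pi_R(A)(1\ot C)]\subset\M(A\ot\K).
\]
The action on $D(A)$ is given by $n^\op\mapsto q_{\beta_A\wh\alpha}(1\ot\beta(n^\op))$ and $d\mapsto V_{23}\delta_0(d)V_{23}^*$, where $\delta_0$ is the strictly continuous extension of $a\ot k\mapsto\delta_A(a)_{13}k_2$.
\end{enumerate}

\section{Weak and strong continuity}

In this chapter, $(\beta_A,\delta_A)$ is any action of $\G$ on a C*-algebra $A$. We write $\pi:=\pi_L$ and $q:=q_{\beta_A\alpha}$, so that $q\pi(a)=\pi(a)=\pi(a)q$. The space $A_c$ is self-adjoint, and $\beta_A(N^\op)A_c\subset A_c$ by (\ref{qrel}).

The algebra $1\ot M'$ commutes with $\pi(A)$. Since the first leg of $V^*V$ lies in $M'$, coassociativity and (G3) give
\begin{equation}\label{cov}
V_{23}\pi(a)_{12}=(\pi\ot\id)(\pi(a))V_{23},\qquad a\in A.
\end{equation}

\begin{lem}\label{compact}
We have $A_c\subset A$ if, and only if, $\pi(A)(1\ot\K)\subset A\ot\K$.
\end{lem}

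\begin{proof}
The condition is sufficient by (\ref{slices}). Assume $A_c\subset A$, and let $x:=\pi(a)(1\ot\theta_{\xi,\eta})\in\M(A\ot\K)$. Then
\[
x^*x=(\id\ot\omega_{\xi,\xi})(\pi(a^*a))\ot\theta_{\eta,\eta}\in A\ot\K.
\]
Hence the image of $x$ in the C*-algebra $\M(A\ot\K)/(A\ot\K)$ is zero.
\end{proof}

The next proposition takes the place of regularity.

\begin{prop}\label{key}
If $A_c\subset A$, then $[\pi(A)(1\ot\K)]=q(A_c\ot\K)$.
\end{prop}

\begin{proof}
Let $X:=[\pi(A)(1\ot\K)]$. By \ref{compact}, $X\subset A\ot\K$. Consider the algebra
\[
\mathcal N:=\{t\in\B(\Hs)\,;\,(1\ot t)X\subset X\}.
\]
It contains $M'$. To see that it contains $\wh S$, we use the usual commutation argument for crossed products (cf.\ \S 7 \cite{BS2}). Let $a\in A$, $k\in\K$, $\omega\in\B(\Hs)_*$ and $y:=(\id\ot\omega)((1\ot k)V)$. Such elements $y$ are dense in $\wh S$. By (\ref{cov}),
\[
(1\ot y)\pi(a)=(\id\ot\id\ot\omega)\big((\pi\ot\id)((1\ot k)\pi(a))\,V_{23}\big).
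\]
Now $(1\ot k)\pi(a)\in X^*\subset A\ot\K$. Approximating this element by sums of elementary tensors, we get $(1\ot y)\pi(a)\in[\pi(A)(1\ot\wh S)]$. Hence $\wh S\subset\mathcal N$.

So $\mathcal N$ contains the unital *-algebra generated by $M'$ and $\wh S$, whose commutant is $M\cap\wh M=\alpha(N)$. By the Kaplansky density theorem, every $t\in\alpha(N)'$ is the strong limit of a bounded net $(t_i)$ in $\mathcal N$. Then $t_ik\to tk$ in norm for $k\in\K$. Thus $(1\ot t_i)x\to(1\ot t)x$ in norm for every $x\in A\ot\K$, in particular for $x\in X$. This proves that $\alpha(N)'\subset\mathcal N$.

By (\ref{slices}), $[(1\ot\K)X]=A_c\ot\K$. For $k\in\K$ and $x\in X$ we have $x=qx$, so (\ref{qrel}) gives
\[
q(1\ot k)x=(1\ot E_\alpha(k))x\in X.
\]
Hence $q(A_c\ot\K)\subset X$. Conversely, $X\subset A\ot\K$ implies $X\subset[(1\ot\K)X]$, by means of an approximate unit of $\K$. Therefore $X=qX\subset q(A_c\ot\K)$.
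\end{proof}

\begin{thm}\label{main}
Let $\G$ be any measured quantum groupoid on a finite basis, acting on a C*-algebra $A$. If $A_c\subset A$, then $A_c$ is a non-degenerate C*-subalgebra of $A$, and the action restricts to a strongly continuous action on $A_c$.
\end{thm}

\begin{proof}
Let $X:=[\pi(A)(1\ot\K)]=q(A_c\ot\K)$. By (\ref{slices}) and the inclusion $\pi(A)X\subset X$,
\[
[A_cA_c]\ot\K=[(1\ot\K)\pi(A)(A_c\ot\K)]=[(1\ot\K)\pi(A)X]\subset[(1\ot\K)X]=A_c\ot\K.
\]
So $A_c$ is a C*-algebra. It is non-degenerate in $A$, since axiom 1 and (\ref{qslice}) give
\[
[A_cA]=\Sl(\pi(A)(A\ot\K))=\Sl(q(A\ot\K))=A.
\]

We now pass from $\K$ to $S$ by means of $W$, as in 5.8 \cite{BSV}. In $\M(A\ot S\ot\K)$ we have $\delta_A^2(a)=W_{23}^*\pi(a)_{13}W_{23}$. Since $W\in\M(S\ot\K)$ is a partial isometry,
\[
W(S\ot\K)=WW^*(S\ot\K),\qquad W^*(S\ot\K)=q_{\beta\alpha}(S\ot\K).
\]
The second leg of $WW^*=q_{\alpha\wh\beta}$ lies in $M'$, so $(WW^*)_{23}$ commutes with $\pi(a)_{13}$. By (G4), we also have $W_{23}^*q_{13}=q_{12}W_{23}^*$. Therefore
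\begin{align*}
[\delta_A(A_c)(1\ot S)]
&=\Sl\big(W_{23}^*\pi(A)_{13}W_{23}(1\ot S\ot\K)\big)\\
&=\Sl\big(W_{23}^*\pi(A)_{13}(1\ot S\ot\K)\big)\\
&=\Sl\big(W_{23}^*q_{13}(A_c\ot S\ot\K)\big)&&\text{by \ref{key}}\\
&=\Sl\big(q_{12}(A_c\ot q_{\beta\alpha}(S\ot\K))\big)\\
&=q(A_c\ot S)&&\text{by (\ref{qslice}).}
\end{align*}
Multiplying on the right by $A_c\ot S$, we get $[\delta_A(A_c)(A_c\ot S)]=q(A_c\ot S)\subset A_c\ot S$. By non-degeneracy, $\M(A_c)$ and $\M(A_c\ot S)$ are the idealizers of $A_c$ and $A_c\ot S$ in $\M(A)$ and $\M(A\ot S)$. Hence $\beta_A(N^\op)\subset\M(A_c)$, $\delta_A(A_c)\subset\M(A_c\ot S)$, and axiom 1 holds for $A_c$. The other axioms are inherited from $A$. The computation above is the strong continuity.
\end{proof}

\begin{cor}\label{weakstrong}
For an action of $\G$ on a C*-algebra $A$, the following are equivalent:
\begin{enumerate}[label=(\roman*)]
\item the action is strongly continuous;
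\item the action is weakly continuous;
\item $A_c$ is contained in $A$ and generates it as a C*-algebra.
\end{enumerate}
\end{cor}

\begin{proof}
We already know that (i)$\Rightarrow$(ii)$\Rightarrow$(iii). Under (iii), Theorem \ref{main} shows that $A_c$ is a C*-algebra. Hence $A_c=A$, and the same theorem gives (i).
\end{proof}

\section{Equivariant Hilbert C*-modules}

Let $A$ be a $\G$-C*-algebra and $\E$ a Hilbert $A$-module. As in \cite{BS1}, $\widetilde\M(\E\ot S)$ is the space of those $x\in\Lin(A\ot S,\E\ot S)$ for which $x(1\ot S)$ and $(1\ot S)x$ are contained in $\E\ot S$.

\begin{defin}[\S 6.1 \cite{Cr}]
An action of $\G$ on $\E$ is given by a unital *-homomorphism $\beta_\E:N^\op\to\Lin(\E)$ and a coassociative linear map $\delta_\E:\E\to\widetilde\M(\E\ot S)$ such that
\begin{gather*}
\delta_\E(\xi a)=\delta_\E(\xi)\delta_A(a),\qquad \delta_\E(\xi)^*\delta_\E(\eta)=\delta_A(\langle\xi,\eta\rangle),\\
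\delta_\E(\beta_\E(n^\op)\xi)=(1\ot\beta(n^\op))\delta_\E(\xi),\qquad[\delta_\E(\E)(A\ot S)]=q_{\beta_\E\alpha}(\E\ot S).
\end{gather*}
It is continuous if $[(1\ot S)\delta_\E(\E)]=(\E\ot S)q_{\beta_A\alpha}$.
\end{defin}

It is shown in \S 6.1 \cite{Cr}, for every $\G$, that such an action comes from an action on the linking algebra $Z:=\K(\E\oplus A)$. More precisely, $\beta_Z=\beta_\E\oplus\beta_A$, and $\delta_Z$ restricts to $\delta_\E$ and $\delta_A$ on the corners $\E$ and $A$.

\begin{thm}\label{module}
Let $\G$ be any measured quantum groupoid on a finite basis. Every action of $\G$ on a Hilbert module $\E$ over a $\G$-C*-algebra $A$ is continuous, and $\K(\E\oplus A)$ is a $\G$-C*-algebra.
\end{thm}

\begin{proof}
Consider the elements $x\in Z$ such that $\delta_Z(x)(1\ot S)$ and $(1\ot S)\delta_Z(x)$ lie in $Z\ot S$. They form a C*-subalgebra containing $A$ and $\E$, which is therefore $Z$. Hence $Z_c\subset Z$.

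We have $A=A_c\subset Z_c$. Since $\E=[\E A]$ and $A$ is a $\G$-C*-algebra,
\[
[\delta_\E(\E)(1\ot S)]=[\delta_\E(\E)(A\ot S)]=q_{\beta_\E\alpha}(\E\ot S).
\]
So $\E\subset Z_c$ by (\ref{qslice}). By \ref{weakstrong}, $Z$ is a $\G$-C*-algebra. Taking adjoints, we get $[(1\ot S)\delta_Z(Z)]=(Z\ot S)q_{\beta_Z\alpha}$. The upper right corner of this equality is the continuity of $\delta_\E$.
\end{proof}

\section{Takesaki-Takai duality without regularity}

\subsection{The double crossed product as a space of continuous elements}

\begin{lem}\label{Clem}
The space $C$ is a non-degenerate C*-algebra, and
\[
[\langle\xi|_2V|\zeta\rangle_1\,;\,\xi,\zeta\in\Hs]=CU^*,\qquad \Sl(V(\K\ot1)V^*)=C.
\]
\end{lem}

\begin{proof}
Slicing the relation $V^*=(J\ot\wh J)V(J\ot\wh J)$ gives $\wh JS\wh J=S$ and $J\wh SJ=\wh S$. Hence $\wh J\wh S\wh J=\lambda(\wh S)$, and $C=\wh J[S\wh S]\wh J$ is a non-degenerate C*-algebra by (G5) and (G6). The same relation gives
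\[
(\langle\xi|_2V|\zeta\rangle_1)^*=\langle\zeta|_1V^*|\xi\rangle_2=\wh J\,\langle J\zeta|_1V|\wh J\xi\rangle_2\,J.
\]
So the first space in the statement is
\[
J\CC(V)\wh J=JU^*[S\wh S]U\wh J=\wh J[S\wh S]\wh JU^*=CU^*.
\]
The second equality follows, since
\[
(\id\ot\omega_{\xi,\xi'})(V(\theta_{\zeta,\zeta'}\ot1)V^*)=\langle\xi|_2V|\zeta\rangle_1\,(\langle\xi'|_2V|\zeta'\rangle_1)^*.\qedhere
\]
\end{proof}

Let $A$ be a $\G$-C*-algebra. Put $p:=\pi_R(1)=q_{\beta_A\wh\alpha}$ and $\er:=p(A\ot\Hs)$. For regular $\G$, Crespo defines an action on this Hilbert $A$-module and shows that it implements the duality (\S 7 \cite{Cr}). We use the same formulas on the linking algebra, where they make sense for every $\G$.

Let $\K_+:=\K(\Hs\oplus\GC)$, $P:=p\oplus1\in\M(A\ot\K_+)$ and $Y:=V\oplus1\in\M(\K_+\ot S)$. The formula $\delta_0(a\ot k)=\delta_A(a)_{13}k_2$, together with $\beta_A\ot1$, defines an action on $A\ot\K_+$. On
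\[
Z_A:=P(A\ot\K_+)P=\K(\er\oplus A)
\]
we define
\[
\beta_{Z_A}(n^\op):=p(1\ot\beta(n^\op))\oplus\beta_A(n^\op),\qquad\delta_{Z_A}(x):=Y_{23}\delta_0(x)Y_{23}^*.
\]

\begin{prop}\label{link}
These formulas define an action of $\G$ on $Z_A$. The projections $e_1:=p\oplus0$ and $e_2:=0\oplus1$ are invariant and full. The action restricts to the given one on $e_2Z_Ae_2=A$, and
\[
(Z_A)_c=\begin{pmatrix}D(A)&\er\\ \er^*&A\end{pmatrix}.
\]
In particular, $D(A)=\K(\er)_c$.
\end{prop}

\begin{proof}
Write $Z:=Z_A$. From $\delta(s)=W^*(1\ot s)W$ and the expression of $W$ in (G2), we get
\begin{equation}\label{flip}
\Sigma\,(\id\ot R)(\delta(s))\,\Sigma=V^*(R(s)\ot1)V,\qquad s\in S.
\end{equation}
By coassociativity, this gives the first of the following formulas. The second follows from it, since the first leg of $VV^*$ lies in $M$ and thus commutes with $R(S)$:
\begin{equation}\label{fixed}
\delta_0(\pi_R(m))=V_{23}^*\pi_R(m)_{12}V_{23},\qquad V_{23}\delta_0(\pi_R(m))=\pi_R(m)_{12}V_{23},\qquad m\in\M(A).
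\end{equation}

Taking $m=1$, we find that $\delta_0(P)\leqslant Y_{23}^*Y_{23}$. So $\delta_Z$ is a faithful *-homomorphism, and it extends strictly continuously to $\M(Z)=P\M(A\ot\K_+)P$. We also find that
\[
\delta_Z(e_1)=p_{12}(q_{\beta\alpha})_{23}\oplus0,\qquad\delta_Z(e_2)=0\oplus q_{\beta_A\alpha}.
\]
Hence $\delta_Z(P)=q_{\beta_Z\alpha}\leqslant P\ot1$. It follows that $\delta_Z$ takes its values in $\M(Z\ot S)$, that axiom 1 holds, and that $e_1$ and $e_2$ are invariant. Axiom 3 follows from $(\beta(n^\op)\ot1)V^*=V^*(1\ot\beta(n^\op))$ and from axiom 3 for $A$.

For axiom 2, note that
\[
(\delta_0\ot\id)(Y_{23})=(q_{\beta_A\alpha})_{13}Y_{24},\qquad(\id\ot\id\ot\delta)(Y_{23})=Y_{23}Y_{24}(q_{\beta\alpha})_{34}.
\]
Both projections act as units on $\delta_0^2(x)$. So $(\delta_Z\ot\id)\delta_Z(x)$ and $(\id\ot\delta)\delta_Z(x)$ are both equal to $Y_{23}Y_{24}\delta_0^2(x)Y_{24}^*Y_{23}^*$.

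Conjugating \ref{key} by $1\ot U$, we get $[\pi_R(A)(1\ot\K)]=p(A\ot\K)$. Thus the elements $\pi_R(a)(1\ot\zeta)$ are total in $\er$, and the elements $\pi_R(a)(1\ot k)p$ are total in $\K(\er)$. In particular $[\er^*\er]=\Sl(\pi_R(A))=A$, so $e_1$ is full. The projection $e_2$ is full because $\K(\er)=[\er\er^*]$. By (\ref{fixed}),
\begin{align*}
\delta_Z(\pi_R(a)(1\ot\zeta))&=\pi_R(a)_{12}V_{23}(1\ot\zeta\ot1),\\
\delta_Z(\pi_R(a)(1\ot k)p)&=\pi_R(a)_{12}V_{23}k_2V_{23}^*\,p_{12}.
\end{align*}
The slices of the first family have closed span $[\pi_R(A)(1\ot\wh S\Hs)]=\er$. By \ref{Clem}, those of the second have closed span $[\pi_R(A)(1\ot C)p]$. This is $D(A)$, because $1\ot C$ commutes with $p$.
\end{proof}

We will see that the duality for $A$ is governed by the condition
\begin{equation}\label{T}\tag{T}
\pi_R(A)(1\ot C)\subset A\ot\K.
\end{equation}
It is clearly preserved by equivariant isomorphisms.

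\subsection{Dual actions}

\begin{lem}\label{three}
We have $(\CC(V)\ot1)V(C\ot1)\subset\K\ot S$.
\end{lem}

\begin{proof}
Let $c':=\langle\xi'|_1V|\zeta'\rangle_2$ and $c:=\langle\xi|_2V|\zeta\rangle_1$, where the four vectors have norm one. By \ref{Clem}, it suffices to show that $x:=(c'\ot1)V(c\ot1)$ belongs to $\K\ot S$.

Let $s:=(\omega_{\xi',\zeta}\ot\id)(V)\in S$ and $\delta^2:=(\id\ot\delta)\delta$. By (G3), for all $\eta,\eta',\chi,\chi'\in\Hs$,
\begin{align*}
\langle\eta'\ot\chi',\,x(\eta\ot\chi)\rangle
&=\langle\xi'\ot\eta'\ot\chi'\ot\xi,\,V_{12}V_{13}V_{14}(\zeta\ot\zeta'\ot\chi\ot\eta)\rangle\\
&=\langle\eta'\ot\chi'\ot\xi,\,\delta^2(s)(\zeta'\ot\chi\ot\eta)\rangle.
\end{align*}
In other words, $x=\Phi(y)$, where
\[
\Phi(z):=\langle\xi|_3\,z\,|\zeta'\rangle_1\,\Sigma,\qquad y:=(1\ot1\ot\theta_{\xi,\xi})\,\delta^2(s)\,(\theta_{\zeta',\zeta'}\ot1\ot1).
\]
By (G5), $\delta(S)(\K\ot1)\subset\K\ot S$ and $(1\ot\K)\delta(S)\subset S\ot\K$. The first inclusion gives $\delta^2(s)(\theta_{\zeta',\zeta'}\ot1\ot1)\in\K\ot\delta(S)$, and the second then gives $y\in\K\ot S\ot\K$. Finally, the contraction $\Phi$ maps $\K\ot S\ot\K$ into $\K\ot S$, because $\Phi(k\ot t\ot k')=\theta_{k\zeta',\,k'^*\xi}\ot t$.
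\end{proof}

\begin{prop}\label{dual}
For every $\wh\G$-C*-algebra $B$, the $\G$-C*-algebra $B\rtimes\wh\G$ satisfies {\rm(\ref{T})}.
\end{prop}

\begin{proof}
Since $C=C^*=[\lambda(\wh S)S]$, we have $C=[\lambda(\wh S)C]$. The algebra $\lambda(\wh S)\ot1\subset\wh M\ot1$ commutes with $V$, and $[R(S)\lambda(\wh S)]=\CC(V)$ by (G6). So \ref{three} gives
\[
V^*(R(S)\ot1)V(C\ot1)\subset[V^*(\CC(V)\ot1)V(C\ot1)]\subset\K\ot S.
\]
By (\ref{flip}), this means that $(\id\ot R)(\delta(s))(1\ot c)\in S\ot\K$ for $s\in S$ and $c\in C$. By (P1), for $b\in B$ we get
\[
\pi_R(\wh\pi(b)\theta(s))(1\ot c)=(\wh\pi(b)\ot1)(\theta\ot\id)\big((\id\ot R)(\delta(s))(1\ot c)\big)\in(B\rtimes\wh\G)\ot\K.\qedhere
\]
\end{proof}

\subsection{Invariant full corners}

In the next statement, no continuity is assumed for the action on $Z$.

\begin{prop}\label{corner}
Let $\G$ act on a C*-algebra $Z$, and let $e\in\M(Z)$ be an invariant full projection. If $A:=eZe$ is a $\G$-C*-algebra satisfying {\rm(\ref{T})}, then so is $Z$.
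\end{prop}

\begin{proof}
Let $\pi:=\pi_L$ and $q:=q_{\beta_Z\alpha}$ refer to $Z$. Let $F:=Ze$, so that $F=[FA]$ and $Z=[FF^*]$.

We first prove that
\begin{equation}\label{F1}
[\pi(F)(1\ot\K)]=[\pi(F)(A\ot\K)]=q(F\ot\K).
\end{equation}
The first equality follows from $F=[FA]$ and \ref{key} applied to $A$. The inclusion $\pi(F)(A\ot\K)\subset q(F\ot\K)$ holds because $F\ot\K$ is a left ideal of $\M(Z\ot\K)$. Since $e$ is invariant, we have $\pi(F^*)(F\ot\K)\subset A\ot\K$. By axiom 1,
\[
q(F\ot\K)=[\pi(Z)(F\ot\K)]=[\pi(F)\pi(F^*)(F\ot\K)]\subset[\pi(F)(A\ot\K)].
\]
This proves (\ref{F1}). By (\ref{qslice}), it follows that $F\subset Z_c$.

Next, axiom 3 gives $(\pi\ot\id)(q(x\ot k))=(q_{\beta\alpha})_{23}(\pi(x)\ot k)$ for $x\in Z$ and $k\in\K$, and we have $V^*q_{\beta\alpha}=V^*$. Using $\wh S=\Sl(V^*)$, the adjoint of (\ref{cov}), and then (\ref{F1}), we obtain
\begin{align*}
[\pi(F)(1\ot\wh S)]&=\Sl\big(\pi(F)_{12}V_{23}^*(1\ot1\ot\K)\big)\\
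&=\Sl\big(V_{23}^*(\pi\ot\id)(\pi(F)(1\ot\K))\big)\\
&=\Sl\big(V_{23}^*(\pi(F)\ot\K)\big)=[(1\ot\wh S)\pi(F)].
\end{align*}

Consider the non-degenerate C*-algebra $\widetilde C:=U^*CU=[R(S)\wh S]$. Condition (\ref{T}) for $A$ reads $\pi(A)(1\ot\widetilde C)\subset A\ot\K$. Since $1\ot R(S)$ commutes with $\pi(Z)$, we get
\[
[(1\ot\widetilde C)\pi(F)]=[\pi(F)(1\ot\widetilde C)]=[\pi(F)\pi(A)(1\ot\widetilde C)]\subset Z\ot\K.
\]
Multiplying on the right by $\pi(F^*)$ and taking adjoints, we find that $\pi(Z)(1\ot\widetilde C)\subset Z\ot\K$. This is (\ref{T}) for $Z$.

Since $\K=[\widetilde C\K]$, it also gives $\pi(Z)(1\ot\K)\subset Z\ot\K$, whence $Z_c\subset Z$. As $Z_c$ contains $F$, it generates $Z$. The action is therefore strongly continuous by \ref{weakstrong}.
\end{proof}

\subsection{Biduality and equivariant Morita equivalence}

\begin{thm}\label{duality}
Let $\G$ be any measured quantum groupoid on a finite basis and $A$ a nonzero $\G$-C*-algebra. The following are equivalent:
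\begin{enumerate}[label=(\roman*)]
\item $D(A)=\K(\er)$, and $\er$ is a $\G$-equivariant imprimitivity bimodule between $(A\rtimes\G)\rtimes\wh\G$ and $A$ for the action of \ref{link};
\item $A$ is equivariantly Morita equivalent to $(A\rtimes\G)\rtimes\wh\G$, by some bimodule;
\item $A$ is equivariantly Morita equivalent to $B\rtimes\wh\G$ for some $\wh\G$-C*-algebra $B$;
\item $D(A)\subset A\ot\K$, that is, $A$ satisfies {\rm(\ref{T})};
\item every action of $\G$ which has $A$ as an invariant full corner is strongly continuous.
\end{enumerate}
\end{thm}

\begin{proof}
The implication (i)$\Rightarrow$(ii) is trivial. For (ii)$\Rightarrow$(iii), take $B=A\rtimes\G$.

(iii)$\Rightarrow$(iv). Let $Z$ be a $\G$-C*-algebra with invariant full corners $e_1Ze_1=A$ and $e_2Ze_2=B\rtimes\wh\G$. By \ref{dual} and \ref{corner}, $Z$ satisfies (\ref{T}). Since $e_1$ is invariant,
\[
\pi_R(A)(1\ot C)\subset(e_1\ot1)(Z\ot\K)(e_1\ot1)=A\ot\K.
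\]

(iv)$\Rightarrow$(v). This is contained in \ref{corner}.

(v)$\Rightarrow$(i). By \ref{link}, $A$ is an invariant full corner of $Z_A$. So $Z_A$ is a $\G$-C*-algebra, and $(Z_A)_c=Z_A$. Comparing upper left corners, we get $D(A)=\K(\er)=e_1Z_Ae_1$. The action on this corner is given by the formulas of (P2). As $e_1$ and $e_2$ are invariant and full, $\er=e_1Z_Ae_2$ is an equivariant imprimitivity bimodule.
\end{proof}

\begin{cor}\label{triple}
For every nonzero $\wh\G$-C*-algebra $B$, the $\G$-C*-algebras $B\rtimes\wh\G$ and $((B\rtimes\wh\G)\rtimes\G)\rtimes\wh\G$ are canonically equivariantly Morita equivalent. In particular, $D(A)$ and $D(D(A))$ are equivariantly Morita equivalent for every nonzero $\G$-C*-algebra $A$.
\end{cor}

\begin{proof}
Apply (iii)$\Rightarrow$(i) to $B\rtimes\wh\G$.
\end{proof}

We finally recover the duality theorem of \cite{Cr}, together with its converse. For quantum groups, the link between regularity and the duality for $A=\GC$ is classical, cf.\ 2.6 \cite{BSV}.

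\begin{cor}\label{regular}
The following are equivalent:
\begin{enumerate}[label=(\alph*)]
\item $\G$ is regular;
\item every nonzero $\G$-C*-algebra satisfies the conditions of \ref{duality};
\item some unital $\G$-C*-algebra $A$ with $\beta_A$ faithful satisfies them.
\end{enumerate}
\end{cor}

\begin{proof}
If $\G$ is regular, then $C\subset\K$, and (\ref{T}) holds for every $\G$-C*-algebra by \ref{compact}. So (a) implies (b).

For (b)$\Rightarrow$(c), take the trivial action on $A=N^\op$, given by $\beta_A=\id$ and $\delta_A(n^\op)=q_{\beta_A\alpha}(1\ot\beta(n^\op))$ (\S 5.1 \cite{Cr}). The slices of $\delta_A(1)$ already span $A=\M(A)$, so this action is strongly continuous by \ref{weakstrong}.

Assume (c). For $c\in C$, we have $q_{\beta_A\wh\alpha}(1\ot c)=\pi_R(1)(1\ot c)\in A\ot\K$. Choose $f\in A^*$ such that $f(\beta_A(n^\op))=\epsilon(n)$ for all $n\in N$. Then $(f\ot\id)(q_{\beta_A\wh\alpha})=1$, so $c\in\K$. Thus $C\subset\K\cap\wh\alpha(N)'$. The commutant of $C$ is $M'\cap\wh M'=\wh\alpha(N)$, so $C$ is $\sigma$-weakly dense in $\wh\alpha(N)'$. Since $\K^*=\B(\Hs)_*$, the Hahn-Banach theorem gives $C=\K\cap\wh\alpha(N)'$. Hence $\G$ is regular.
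\end{proof}

\begin{rk}
Suppose that $\G$ is not regular, and let $A=N^\op$. Then $A$ and $D(A)$ are not equivariantly Morita equivalent, by \ref{regular}. Their double crossed products are, by \ref{triple}. So the equivariant Morita class of a $\G$-C*-algebra cannot be recovered, by any procedure, from that of its double crossed product.
\end{rk}

\section{Appendix: the semi-regular example}

Let $N=\GC$, and assume that the quantum group $\G$ is semi-regular but not regular, so that $\K\subsetneq C$. We examine the linking algebra example, which we understand to be the one behind the assertion of 5.8 \cite{BSV} mentioned in the introduction. Theorem \ref{main} is not used here.

Let $Z:=\K(\Hs\oplus\GC)$, with the action $\delta_Z(x)=(V\oplus1)(x\ot1)(V\oplus1)^*$. By \ref{Clem} and the equality $[\wh S\Hs]=\Hs$, its space of continuous elements is
\[
Q:=Z_c=\begin{pmatrix}C&\Hs\\ \Hs^*&\GC\end{pmatrix}.
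\]
This is a C*-algebra which strictly contains $Z$. In particular, the inclusion $A_c\subset A$ in \ref{weakstrong} (iii) cannot be replaced by the opposite one.

By (P2) for $A=\GC$, the algebra $C$ is a $\G$-C*-algebra for $c\mapsto V(c\ot1)V^*$. It follows that $\Sl(\delta_Z(Q))=Q$. Thus the restriction of $\delta_Z$ to $Q\subset\M(Z)$ satisfies the equality which defines weak continuity.

\begin{prop}
Neither $(1\ot S)\delta_Z(Q)$ nor $(Q\ot S)\delta_Z(Q)$ is contained in $Q\ot S$.
\end{prop}

\begin{proof}
Let $X:=[(1\ot S)V|\zeta\rangle_1\,;\,\zeta\in\Hs]$. This is the upper right corner of $[(1\ot S)\delta_Z(Q)]$. Since $C\ot S=[(1\ot S)V(C\ot1)V^*]$ and $[C\Hs]=\Hs$, we also have
\[
X=[(C\ot S)V|\zeta\rangle_1\,;\,\zeta\in\Hs]\subset[(Q\ot S)\delta_Z(Q)].
\]
So either inclusion would give $X\subset\Hs\ot S$. But $\langle\xi|_2(\Hs\ot S)\subset\K$ for every $\xi\in\Hs$. As $S$ is non-degenerate, all the operators $\langle\xi|_2V|\zeta\rangle_1$ would then be compact. By \ref{Clem} we would have $C\subset\K$, contrary to our assumption.
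\end{proof}

The first assertion says that the density condition defining strong continuity fails for $Q$. The second says that $\delta_Z(Q)\not\subset\M(Q\ot S)$. Hence $\delta_Z$ does not restrict to an action on $Q$ in the sense of \ref{action}, and there is no contradiction with \ref{weakstrong}. The restriction is only a weak action in the sense of \cite{RW}.

\begin{thebibliography}{99}

\bibitem{Ba} S.~Baaj, \emph{Repr\'esentation r\'eguli\`ere du groupe quantique des d\'eplacements de Woronowicz}, Ast\'erisque 232 (1995), 11--48.

\bibitem{BC} S.~Baaj and J.~Crespo, \emph{\'Equivalence mono\"idale de groupes quantiques et K-th\'eorie bivariante}, Bull. Soc. Math. France 145 (2017), 711--802.

\bibitem{BS1} S.~Baaj and G.~Skandalis, \emph{C*-alg\`ebres de Hopf et th\'eorie de Kasparov \'equivariante}, K-Theory 2 (1989), 683--721.

\bibitem{BS2} S.~Baaj and G.~Skandalis, \emph{Unitaires multiplicatifs et dualit\'e pour les produits crois\'es de C*-alg\`ebres}, Ann. Sci. \'Ecole Norm. Sup. (4) 26 (1993), 425--488.

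\bibitem{BSV} S.~Baaj, G.~Skandalis and S.~Vaes, \emph{Non-semi-regular quantum groups coming from number theory}, Comm. Math. Phys. 235 (2003), 139--167.

\bibitem{Cr} J.~Crespo, \emph{Actions of measured quantum groupoids on a finite basis}, arXiv:1706.08292.

\bibitem{DC} K.~De Commer, \emph{Galois coactions for algebraic and locally compact quantum groups}, Ph.D. thesis, K.U. Leuven, 2009.

\bibitem{E} M.~Enock, \emph{Measured quantum groupoids in action}, M\'em. Soc. Math. Fr. 114 (2008).

\bibitem{Ki} K.~Kitamura, \emph{Classifiable C*-algebras have quantum symmetries}, arXiv:2609.16999.

\bibitem{KV} J.~Kustermans and S.~Vaes, \emph{Locally compact quantum groups in the von Neumann algebraic setting}, Math. Scand. 92 (2003), 68--92.

\bibitem{Le} F.~Lesieur, \emph{Measured quantum groupoids}, M\'em. Soc. Math. Fr. 109 (2007).

\bibitem{RW} S.~Roy and S.~L.~Woronowicz, \emph{Landstad-Vaes theory for locally compact quantum groups}, arXiv:1606.03728.

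\bibitem{So} P.~M.~So{\l}tan, \emph{Examples of non-compact quantum group actions}, arXiv:1001.0520.

\end{thebibliography}

\end{document}
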